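\documentclass[11pt,twoside]{amsart}

\numberwithin{equation}{section}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Claim}[Theorem]{Claim}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[On the Pythagoras numbers of quartics and sextics]{On the Pythagoras numbers of quinary quartics and quaternary sextics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Pythagoras number $p(n,2d)$ is the least $r$ such that every sum of squares of real forms of degree $d$ in $n$ variables is a sum of $r$ squares.
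We prove that $p(5,4)=8$ and $p(4,6)=8$.
To our knowledge, $p(4,4)=5$ was the only exact value known with $n\geq 4$ and $d\geq 2$.
The upper bounds come from comparing the curvature of the boundary of the set of sums of $r$ squares with the structure of the Gorenstein ideals defined by its normal vectors.
\end{abstract}

\maketitle

\section{Introduction}
Let $R=\RR[x_1,\ldots,x_n]$ and let $R_i$ be its space of forms of degree $i$.
Given $d\geq 1$, we write $\Sigma\subseteq R_{2d}$ for the convex cone of sums of squares, and
\[
\Sigma^r=\{g_1^2+\cdots+g_r^2\, |\, g_1,\ldots,g_r\in R_d\}.
\]
The \emph{Pythagoras number} of the forms of degree $2d$ in $n$ variables is
\[
p(n,2d)=\min\{r\, |\, \Sigma^r=\Sigma\}.
\]
The values $p(n,2)=n$ and $p(2,2d)=2$ are elementary, and Hilbert~\cite{hilbert} showed that $p(3,4)=3$.

The problem of computing $p(n,2d)$ was studied systematically by Choi, Lam and Reznick~\cite{clr}, who gave general upper and lower bounds.
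Scheiderer~\cite{scheiderer} obtained better lower bounds from forms with many prescribed real zeros, and proved that $p(3,6)=4$ and $p(4,4)=5$.
Blekherman, Dunbar and Sinn~\cite{bds} settled the ternary forms of degrees $8$, $10$ and $12$.
For bounds on arbitrary real projective varieties, see~\cite{bssv}.

In four or more variables, the two cases that follow the quaternary quartics are the quinary quartics and the quaternary sextics.
The best published bounds of which we are aware (see~\cite{scheiderer}) are
\[
7\leq p(5,4)\leq 11\quad\text{ and }\quad 8\leq p(4,6)\leq 11.
\]
Our purpose is to settle both cases. Theorems~\ref{quartics} and~\ref{sextics} state that
\[
p(5,4)=8\quad\text{ and }\quad p(4,6)=8.
\]
Thus Scheiderer's lower bound is attained for quaternary sextics, but not for quinary quartics.

As in~\cite{hilbert,scheiderer,bds}, we study the critical values of the map $(g_1,\ldots,g_r)\mapsto\sum g_i^2$, and following Blekherman~\cite{blekherman} we describe them by Gorenstein ideals.
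We also use a second order condition at a critical point, of the kind that appears in the work on low rank optimization in~\cite{lyp,bsvz}.
The additional step is to differentiate along the boundary of $\Sigma^r$.
This produces a quadratic form whose index is large for geometric reasons (Theorem~\ref{index}) and small for algebraic ones.

\medskip

Section~\ref{prelim} collects the commutative algebra that we need.
In Section~\ref{walls} we study the boundary of $\Sigma^r$ for arbitrary $n$ and $d\geq 2$, and then compute $p(5,4)$.
Section~\ref{sext} describes the relevant Gorenstein ideals in four variables and computes $p(4,6)$.

\section{Preliminaries}\label{prelim}
Let $S=\CC[x_1,\ldots,x_n]$.
A space of forms is \emph{base-point-free} if its members have no common zero in $\PP^{n-1}(\CC)$.
For a homogeneous ideal $I$ we write $H_I(i)=\dim (S/I)_i$.

The \emph{index} $\ind(Q)$ of a real quadratic form $Q$ is the largest dimension of a subspace on which $Q$ is negative definite.
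It is subadditive in $Q$, it does not increase under pullback by a linear map, and it drops by at most one on restriction to a hyperplane.

We use the basic facts on semialgebraic sets in~\cite{bcr}.
In particular, a semialgebraic surjection has a semialgebraic section, and a semialgebraic map on a Nash manifold is smooth on a dense open semialgebraic subset.

We also use \emph{Hopf's lemma}: if $E\times A\to B$ is a bilinear map of finite dimensional complex vector spaces, with $E,A\neq 0$, which is nonzero on every pair of nonzero vectors, then $\dim B\geq \dim E+\dim A-1$.

\subsection{Gorenstein ideals}
Our reference for this material is~\cite{bh}.
Given a nonzero linear functional $\lambda$ on $S_e$, let $J(\lambda)$ be the ideal that contains all forms of degree greater than $e$ and satisfies
\[
J(\lambda)_i=\{a\in S_i\, |\, \lambda(aS_{e-i})=0\}\quad\text{ for } i\leq e.
\]
These are the Artinian \emph{Gorenstein ideals of socle degree $e$}, and their Hilbert functions satisfy $H(i)=H(e-i)$.
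A functional on $R_e$ is always extended $\CC$-linearly to $S_e$; then $J(\lambda)$ is spanned by real forms.

By a \emph{complete intersection} we mean an ideal generated by $n$ forms without a common zero.
If their degrees are $d_1,\ldots,d_n$, it is Gorenstein of socle degree $\sum (d_i-1)$, with Hilbert series $\prod(1+t+\cdots+t^{d_i-1})$.
Any $n$ general members of a base-point-free space generate a complete intersection.
The next statement is a standard consequence of duality in $S/K$.

\begin{Lemma}\label{colon}
Let $K$ be a Gorenstein ideal of socle degree $e$.
The Gorenstein ideals containing $K$ are the ideals $J=K:g$, where $g\notin K$ is a form.
The socle degree of $J$ is $e-\deg g$, we have $K:J=K+(g)$, and
\[
H_{K+(g)}(i)=H_K(i)-H_J(i-\deg g)\quad\text{ for all } i.
\]
\end{Lemma}

Finally, we recall the structure theorem of Buchsbaum and Eisenbud~\cite{be}, in its graded form.

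\begin{Theorem}\label{BE}
Let $P$ be a polynomial ring over a field and $I$ a homogeneous ideal of height three such that $P/I$ is Gorenstein.
Then $P/I$ has a minimal free resolution
\[
0\longrightarrow P(-e)\longrightarrow \bigoplus_{i} P(e_i-e)\overset{A}{\longrightarrow} \bigoplus_{i} P(-e_i)\longrightarrow P,
\]
where $A$ is a skew-symmetric matrix of odd size whose submaximal Pfaffians generate $I$, and $e-3$ is the degree of the $h$-polynomial of $P/I$.
Conversely, if the submaximal Pfaffians of such a matrix generate a proper ideal of height at least three, then this complex resolves the quotient, which is Gorenstein.
\end{Theorem}

\section{The boundary of the sums of $r$ squares}\label{walls}
Throughout this section $n,d\geq 2$.
We first show that if $r$ squares do not suffice, then part of the boundary of $\Sigma^r$ is a hypersurface inside $\Sigma$, which we call a wall.
In Section~\ref{curv} we estimate its curvature and deduce restrictions on the ideals defined by its normal vectors.
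In Section~\ref{quin} we apply them to quartics in five variables.

\begin{Definition}
A \emph{wall} of $\Sigma^r$ is a nonempty set $M=\{f\in \mathcal{O}\, |\, \rho(f)=0\}$, where $\mathcal{O}$ is an open semialgebraic subset of the interior of $\Sigma$ and $\rho$ is a Nash function on $\mathcal{O}$ without critical points, such that
\begin{enumerate}[(i)]
\item $M\subseteq \Sigma^r$ and $\rho\geq 0$ on $\Sigma^r\cap\mathcal{O}$,
\item no form in $M$ is singular at a non-real point of $\PP^{n-1}(\CC)$, and
\item the Hilbert function of $J(\lambda_f)$ does not depend on $f\in M$, where $\lambda_f=d\rho_f$.
\end{enumerate}
\end{Definition}

Here $\lambda_f$ is a functional on $R_{2d}$ whose kernel is the tangent space $T_fM$.
A nonempty open semialgebraic subset of a wall is again a wall, and we refer to passing to such a subset as \emph{shrinking} $M$.

\begin{Proposition}\label{existence}
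Assume that some $r$ forms in $R_d$ generate an ideal containing $R_{2d}$.
If $\Sigma^r\neq\Sigma$, then $\Sigma^r$ has a wall.
\end{Proposition}
\begin{proof}
The map $\Phi(g_1,\ldots,g_r)=\sum g_i^2$ is proper, and by hypothesis it is a submersion at some point.
Hence $\Sigma^r$ is closed and has nonempty interior.
Let $\Omega$ be the interior of $\Sigma$ and $G=\Omega\setminus\Sigma^r$.
The set $G$ is open and nonempty, and it is not dense in $\Omega$.
Thus $B=\Omega\cap\partial G$ disconnects $\Omega$, and so it has codimension one. Also $B\subseteq\Sigma^r$.

Near a general point of a stratum of maximal dimension, $B$ is the zero set of a Nash function $\rho$ without critical points, and $\{\rho<0\}$ and $\{\rho>0\}$ are connected.
One of these two sets meets $G$ and is therefore contained in $G$.
Choosing the sign of $\rho$, we get (i).

A non-real point is moved to $z=(1,\ii,0,\ldots,0)$ by a real change of coordinates.
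The real linear map $R_{2d}\to\CC^n$ given by $f\mapsto\nabla f(z)$ is onto.
Indeed, the forms $x_kh(x_1,x_2)$ give the coordinates $k\geq 3$, and the real binary forms singular at $z$ are the multiples of $(x_1^2+x_2^2)^2$, which have codimension four.
Hence the real forms singular at some non-real point have codimension at least $2n-2(n-1)=2$.
Removing their closure we get (ii), and (iii) holds on a smaller open set.
\end{proof}

\begin{Proposition}\label{basic}
Let $M$ be a wall of $\Sigma^r$, $f=g_1^2+\cdots+g_r^2\in M$, and $J=J(\lambda_f)$. Then
\begin{enumerate}[(i)]
\item $g_1,\ldots,g_r\in J_d$, and $J_d$ is base-point-free;
\item the quadratic form $u\mapsto\lambda_f(u^2)$ on $R_d$ has index at least one;
\item if $u_1,\ldots,u_r\in R_d$ and $w=2\sum g_iu_i$, then $w\in T_fM$ and
\begin{equation}\label{second}
d^2\rho_f(w,w)+2\sum_{i=1}^r\lambda_f(u_i^2)\geq 0;
\end{equation}
\item the products $g_ig_k$ with $i\leq k$ are linearly independent. In particular, $r\leq\dim J_d$.
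\end{enumerate}
\end{Proposition}
\begin{proof}
The function
\[
t\longmapsto \rho\Big(\sum (g_i+tu_i)^2\Big)=\rho\Big(f+tw+t^2\sum u_i^2\Big)
\]
has a local minimum at $t=0$.
Its first two derivatives give (iii), and the equalities $\lambda_f(w)=0$ say that $g_i\in J_d$.
A common zero of the $g_i$ is a singular point of $f$, so it is real.
But a form in the interior of $\Sigma$ has no real zeros. This proves (i).

The nonzero functional $\lambda_f$ vanishes at the interior point $f$ of $\Sigma$.
Hence it is negative somewhere on $\Sigma$, and (ii) follows.

Suppose that $\sum_{i,k} W_{ik}g_ig_k=0$ for a nonzero real symmetric matrix $W$.
For some real $t$ the matrix $\mathrm{Id}+tW$ is positive semidefinite and singular.
Then $f$ has a representation with $r$ squares, the last of which is zero.
Applying~\eqref{second} to this representation with $u_1=\cdots=u_{r-1}=0$, we get $\lambda_f(u_r^2)\geq 0$ for all $u_r$, contrary to (ii).
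\end{proof}

\begin{Example}
Let $n=4$, $d=2$ and $r=5$.
The forms $x_1^2,\ldots,x_4^2,x_1x_2$ generate all quartics.
At a point of a wall, $J$ would contain a complete intersection of four quadrics.
Both ideals have socle degree four, so they would be equal, and $\dim J_2=4<r$.
This recovers Scheiderer's bound $p(4,4)\leq 5$.
\end{Example}

\subsection{The curvature of a wall}\label{curv}
After shrinking a wall $M$, we can choose smooth maps $g_i:M\to R_d$ with $f=\sum_{i=1}^r g_i(f)^2$.
We write $D_w$ for the derivative in the direction $w\in T_fM$.

\begin{Theorem}\label{index}
Let $g_1,\ldots,g_r$ be any such maps, $f\in M$, and $j$ the index of $u\mapsto\lambda_f(u^2)$ on $R_d$.
Then the quadratic form
\[
Q(w)=\sum_{i=1}^r\lambda_f\big((D_wg_i)^2\big)
\]
on $T_fM$ has index at least $rj$.
\end{Theorem}
\begin{proof}
For a fixed $u\in R_d$, the function $\lambda_f(g_i(f)u)$ vanishes on $M$.
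Thus $(D_w\lambda)(g_iu)=-\lambda_f(u\,D_wg_i)$.
Since $w=2\sum g_iD_wg_i$ for all $w\in T_fM$,
\[
d^2\rho_f(w,w)=(D_w\lambda)(w)=-2Q(w).
\]
So~\eqref{second} says that $Q(2\sum g_iu_i)\leq\sum\lambda_f(u_i^2)$.
Let $N\subseteq R_d$ be a subspace of dimension $j$ on which $\lambda_f(u^2)$ is negative definite.
Then the pullback of $Q$ to $N^r$ under $(u_1,\ldots,u_r)\mapsto 2\sum g_iu_i$ is negative definite.
\end{proof}

To bound $\ind(Q)$ from above, we rewrite $Q$ with Hermitian squares.
Each of these contributes no more to the index than a real square, and fewer of them may be needed.
For $J=J(\lambda_f)$, let $\equiv$ denote congruence in $J_d\otimes_{\CC} J_d$ modulo the span of the tensors
\begin{equation}\label{relations}
xa\otimes ya'-ya\otimes xa',\qquad x,y\in S_1,\quad a,a'\in J_{d-1}.
\end{equation}

\begin{Proposition}\label{hermitian}
In the situation of Theorem~\ref{index}, if $q_1,\ldots,q_m\in J_d$ and
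\[
\sum_{i=1}^r g_i\otimes g_i\equiv\sum_{k=1}^m q_k\otimes\overline{q_k},
\]
then $m\geq r$.
\end{Proposition}
\begin{proof}
Since the Hilbert function is constant, the spaces $J(\lambda_f)\cap R_i$ form a smooth vector bundle over $M$ for each $i$.
Given $w\in T_fM$ and a real $b\in J_d$, choose a local section $\tilde b$ through $b$, and let $\tau_w(b)$ be the class of $D_w\tilde b$ in $V=R_d/(J\cap R_d)$.
The identity
\[
\lambda_f(u\,D_w\tilde b)=-(D_w\lambda)(bu)\quad\text{ for all } u\in R_d
\]
shows that $\tau_w(b)$ does not depend on $\tilde b$ and is bilinear in $(w,b)$.
Put
\[
\beta_{w,w'}(b\otimes b')=\lambda_f\big(\tau_w(b)\,\tau_{w'}(b')\big).
\]
If $a,a'\in J_{d-1}$ and $x,y$ are real, we may use the sections $x\tilde a$ and $y\tilde a'$. This gives
\[
\beta_{w,w'}(xa\otimes ya')=\lambda_f(xy\,D_w\tilde a\,D_{w'}\tilde a'),
\]
which is symmetric in $x$ and $y$.
Now extend $\tau$ and $\beta$ $\CC$-linearly in all their arguments.
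Then every $\beta_{w,w'}$ vanishes on the tensors~\eqref{relations}.
Applying $\beta_{w,\overline{w}}$ to the given congruence, we get
\begin{equation}\label{herm}
Q(\mathrm{Re}\,w)+Q(\mathrm{Im}\,w)=\sum_{k=1}^m\lambda_f\big(\tau_w(q_k)\,\overline{\tau_w(q_k)}\big)
\quad\text{ for all } w\in T_fM\otimes\CC.
\end{equation}
By Theorem~\ref{index}, the left side is negative definite on a complex subspace of dimension $rj$.
Let $V_+\subseteq V$ be a subspace of codimension $j$ on which $\lambda_f(u^2)\geq 0$.
The right side of~\eqref{herm} is nonnegative when $\tau_w(q_k)\in V_+\otimes\CC$ for all $k$, and these are $mj$ complex linear conditions on $w$.
Hence $rj\leq mj$, and $j\geq 1$ by Proposition~\ref{basic}.
\end{proof}

The next proof is a multivariate version of the reflection of roots in the Fej\'er--Riesz theorem.

\begin{Corollary}\label{bound}
Let $n\geq 4$, $M$ be a wall of $\Sigma^r$, $f\in M$, and $J=J(\lambda_f)$.
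If $J_{d-1}\neq 0$, then
\[
r\leq\dim J_d-\dim J_{d-1}-1.
\]
\end{Corollary}
\begin{proof}
The statement does not depend on $f$, so we may shrink $M$ and choose smooth maps $g_i$.
Let $\mathcal{C}$ be the set of tensors $Z=\sum q_k\otimes\overline{q_k}$ with $q_k\in J_d$ and $Z\equiv\sum g_i\otimes g_i$.
This is an affine section of the cone of positive semidefinite Hermitian tensors.
Multiplication kills the tensors~\eqref{relations}, so $\sum\int|q_k|^2=\int f$, where the integrals are over the real unit sphere.
Hence $\mathcal{C}$ is compact.

Let $E\subseteq S_1$ be spanned by $x_1+\ii x_2$ and $x_3+\ii x_4$.
Choose a derivation $\delta$ of $S$ such that $\delta v=v$ and $\delta\overline{v}=-\overline{v}$ for all $v\in E$.
Let $\varphi$ be the real part of the linear functional $b\otimes b'\mapsto\int(\delta b)b'$.
Choose $Z=\sum q_k\otimes\overline{q_k}\in\mathcal{C}$ minimizing $\varphi$, and let $W$ be the span of the $q_k$.

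Suppose that $q=va\in W$ for some nonzero $v\in E$ and $a\in J_{d-1}$, and put $q'=\overline{v}a$.
Then $q\otimes\overline{q}\equiv q'\otimes\overline{q'}$, so
\[
Z-\varepsilon\, q\otimes\overline{q}+\varepsilon\, q'\otimes\overline{q'}\in\mathcal{C}
\]
for small $\varepsilon>0$.
But $\varphi(q\otimes\overline{q})-\varphi(q'\otimes\overline{q'})=2\int|va|^2>0$, contrary to the choice of $Z$.

Therefore Hopf's lemma applies to the multiplication $E\times J_{d-1}\to J_d/W$, and $\dim W\leq\dim J_d-\dim J_{d-1}-1$.
Since $Z$ can be written with $\dim W$ terms, Proposition~\ref{hermitian} gives $r\leq\dim W$.
\end{proof}

\subsection{The Pythagoras number of quinary quartics}\label{quin}
Both of our lower bounds start from the following forms, which come from the construction in~\cite{blekherman}.
We include a short proof.

\begin{Lemma}\label{rigid}
Let $(n,d)$ be $(4,2)$ or $(3,3)$.
There are $c_1,\ldots,c_n\in R_d$ without a common complex zero and with the following property.
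If $\sum_{i=1}^n c_i^2=\sum_{k=1}^t G_k^2$ with $G_k\in R_d$, then $t\geq n$ and an orthogonal transformation takes $(G_1,\ldots,G_t)$ to $(c_1,\ldots,c_n,0,\ldots,0)$.
\end{Lemma}
\begin{proof}
For $i<n$, let $c_i=x_i^2-x_n^2$ in the first case and $c_i=x_i^3-x_ix_n^2$ in the second.
Their common zeros form the grid $\Gamma=\{-1,1\}^3$, respectively $\Gamma=\{-1,0,1\}^2$, in the chart $x_n=1$.
They span the forms of degree $d$ that vanish on $\Gamma$, so the image of $R_d$ in $\RR^{\Gamma}$ is a hyperplane.
Its equation is the finite difference relation $\sum_{a\in\Gamma}\kappa_ag(a)=0$.
Here $\kappa_a=a_1a_2a_3$ in the first case, and $\kappa_a=(3a_1^2-2)(3a_2^2-2)$ in the second.

Fix $o\in\Gamma$, and choose $c_n\in R_d$ with $\kappa_ac_n(a)=1$ for $a\neq o$ and $\kappa_oc_n(o)=1-|\Gamma|$.
Then $c_1,\ldots,c_n$ have no common zero.
The vectors $v_a=(G_k(a)/c_n(a))_k\in\RR^t$ have length one, and the finite difference relation says that $v_o$ is the average of the others.
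Hence they are all equal.
So each $G_k$ agrees on $\Gamma$ with a multiple of $c_n$, and $G_k=\sum_i T_{ki}c_i$ for a real matrix $T$.
The $c_i$ are algebraically independent, so the columns of $T$ are orthonormal.
\end{proof}

\begin{Theorem}\label{quartics}
We have $p(5,4)=8$.
\end{Theorem}
\begin{proof}
We begin with the lower bound.
Let $c_1,\ldots,c_4\in\RR[x_1,\ldots,x_4]$ be the quadrics of Lemma~\ref{rigid}, and suppose that
\[
c_1^2+\cdots+c_4^2+x_5^2(x_1^2+\cdots+x_4^2)=\sum_{k=1}^tG_k^2.
\]
No $G_k$ contains the monomial $x_5^2$.
By Lemma~\ref{rigid} we may assume that $G_k=c_k+x_5m_k$ for $k\leq 4$ and $G_k=x_5m_k$ for $k>4$, where the $m_k$ are linear forms in $x_1,\ldots,x_4$.
The coefficient of $x_5$ gives $\sum_{k\leq 4}c_km_k=0$.
A regular sequence of quadrics has no linear syzygies, so $m_1=\cdots=m_4=0$.
Thus $\sum_{k>4}m_k^2=x_1^2+\cdots+x_4^2$, and $t\geq 8$.

\medskip

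Now suppose that $\Sigma^8\neq\Sigma$.
The quadrics $x_1^2,\ldots,x_5^2,x_1x_2,x_3x_4$ generate all quartics, so $\Sigma^8$ has a wall.
Let $f$ be a point of it and $J=J(\lambda_f)$.
By Proposition~\ref{basic}, $\dim J_2\geq 8$ and $J$ contains a complete intersection $K$ of five quadrics.
Since $H_K=(1,5,10,10,5,1)$, Lemma~\ref{colon} gives a linear form $\ell$ with $J=K:\ell$.
For $L=K+(\ell)$ it also gives
\begin{equation}\label{dims}
\dim J_1=H_L(2)-5\quad\text{ and }\quad \dim J_2=H_L(3)+5.
\end{equation}
Choose the generators $q_1,\ldots,q_5$ of $K$ so that $K'=(\ell,q_1,\ldots,q_4)$ is a complete intersection.
Then $H_{K'}=(1,4,6,4,1)$ and $L=K'+(q_5)$.

If $q_5\in K'$, then $\dim J_1=1$ and $\dim J_2=9$ by~\eqref{dims}.
Corollary~\ref{bound} gives $8\leq 7$, a contradiction.

If $q_5\notin K'$, then $K':q_5=J(\mu)$ for a functional $\mu$ on $S_2$, with Hilbert function $(1,k,1)$.
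If $k=1$, then $\mu$ is a multiple of the evaluation at a point, and this point is a common zero of $K'_2$.
Hence $k\geq 2$.
Therefore $H_L(3)=4-k\leq 2$ and $\dim J_2\leq 7$, again a contradiction.
\end{proof}

\begin{Remark}
The form used for the lower bound has only one real zero in $\PP^4$.
In contrast, the lower bounds in~\cite{scheiderer} come from forms vanishing at many general real points.
\end{Remark}

\section{The Pythagoras number of quaternary sextics}\label{sext}
In this section $n=4$.
For sextics, the dimension bounds of Section~\ref{walls} leave one family of Gorenstein ideals without linear forms.
We first identify this family by linkage: its members are obtained from schemes of length $14$ by adding a cubic.
In Section~\ref{final} we use these schemes to bound the index in Theorem~\ref{index}.

\begin{Definition}
An Artinian ideal $J\subseteq S$ is a \emph{cubic section} if $J=I+(s)$, where $s$ is a cubic form and $I$ is a homogeneous ideal such that $S/I$ is Cohen--Macaulay of dimension one.
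\end{Definition}

In this situation $s$ is a nonzerodivisor on $S/I$.
The next lemma is an instance of the standard fact that linkage, in the sense of~\cite{ps}, commutes with cutting by a nonzerodivisor.

\begin{Lemma}\label{link}
Let $J$ be a cubic section and $K\subsetneq J$ a complete intersection generated in degrees at most three.
Then $K:J$ is a cubic section.
\end{Lemma}
\begin{proof}
Write $J=I+(s)$.
The ideals $I$ and $J$ agree in degrees at most two, $I_3$ is a hyperplane in $J_3$, and $K\not\subseteq I$.
After a linear change of the cubic generators of $K$ and a change of $s$, we have $K=\mathfrak{a}+(s)$, where $\mathfrak{a}\subseteq I$ is generated by a regular sequence of length three.
The ring $B=S/\mathfrak{a}$ is Gorenstein of dimension one and $S/I$ is a maximal Cohen--Macaulay $B$-module.
So $\mathrm{Ext}^1_B(S/I,B)=0$, and the map
\[
\mathrm{Hom}_B(S/I,B)\longrightarrow \mathrm{Hom}_B(S/I,B/sB)
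\]
is onto.
That is, $K:J=K:I=(\mathfrak{a}:I)+(s)$.
Finally, the nonzero module $S/(\mathfrak{a}:I)$ embeds in a free $B$-module, so it is Cohen--Macaulay of dimension one.
\end{proof}

We treat socle degree four first, and then reduce socle degree six to it.

\begin{Lemma}\label{four}
Let $J$ be a Gorenstein ideal with $H_J=(1,a,b,a,1)$ such that $J_3$ is base-point-free.
Then $b\geq a+1$.
Moreover, if $(a,b)=(4,5)$, then $J$ is a cubic section.
\end{Lemma}
\begin{proof}
We may assume that $b\leq a+1$, so that $b\leq 5$.

\begin{Claim}\label{curve}
If the forms in $J_2$ have infinitely many common zeros, then $(a,b)=(2,3)$.
\end{Claim}
\begin{proof}
They vanish on an irreducible curve, which imposes at most $b\leq 5$ conditions on quadrics.
Hence it is a line or a conic.
For a conic we have $b=5$ and $a=4$, and $J_2$ consists of all quadrics through the conic.
Then $\ell S_1\subseteq J$ for the equation $\ell$ of its plane, so $\ell\in J$, contrary to $a=4$.

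Thus the curve is a line, say $x_1=x_2=0$, and $J_1,J_2\subseteq(x_1,x_2)$.
Let $N$ be the ideal of $S/J$ generated by $x_1$ and $x_2$. Then
\[
\dim N_1=a-2\quad\text{ and }\quad \dim N_2=b-3\leq a-2.
\]
If $a=2$, then $b=3$. So assume that $a\geq 3$.

Let $y\in N_1$ be nonzero.
If $\dim yS_1\leq 1$, then $J:y$ has Hilbert function $(1,1,1,1)$.
Its cubics then have a common zero, which is impossible because they include $J_3$.
Hence $a=4$, $\dim N_2=2$, and $yS_1=N_2$ for every nonzero $y\in N_1$.
Since $S/J$ has no socle in degree two, a linear form $x$ satisfies $xy=0$ if and only if $xN_2=0$.
These forms therefore make up a two dimensional space $U$ that does not depend on $y$.
The multiplication $N_1\times (S_1/U)\to N_2$ contradicts Hopf's lemma.
\end{proof}

By Claim~\ref{curve} we may assume that $J$ contains a regular sequence of quadrics $q_1,q_2,q_3$.
Choose $F\in J_3$ such that $K=(q_1,q_2,q_3,F)$ is a complete intersection.
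Then $H_K=(1,4,7,7,4,1)$, so $J=K:\ell$ for a linear form $\ell$, and
\begin{equation}\label{ternary}
H_{K+(\ell)}=(1,\,3,\,7-a,\,7-b,\,4-a).
\end{equation}
After a linear change of the $q_i$, the forms $\ell,q_1,q_2$ are a regular sequence.
Let $\mathfrak{a}=(\ell,q_1,q_2)$, so that $H_{\mathfrak{a}}=(1,3,4,4,\ldots)$, and let $I=\mathfrak{a}+(q_3)$.
If $q_3\in\mathfrak{a}$, then $K+(\ell)$ is a complete intersection with Hilbert function $(1,3,4,3,1)$, and $(a,b)=(3,4)$.

Otherwise $a=4$, and~\eqref{ternary} gives $H_{I+(F)}(3)\geq 2$.
So $I$ is not a complete intersection, since in that case $H_I(3)=1$.
Hence $I$ has a zero, $F\notin I$, and
\[
2\leq 7-b=H_I(3)-1=3-H_{\mathfrak{a}:q_3}(1).
\]
The ring $S/(\mathfrak{a}:q_3)$ embeds in $S/\mathfrak{a}$ as a module, so it has dimension one.
It follows that $H_{\mathfrak{a}:q_3}(1)=1$, that $b=5$, and that $\mathfrak{a}:q_3$ is the ideal of a point.
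Thus $H_I=(1,3,3,3,\ldots)$.
Now~\eqref{ternary} reads $H_{I+(F)}(i)=H_I(i)-H_I(i-3)$ for all $i$, so $F$ is a nonzerodivisor on $S/I$.
Therefore $K+(\ell)=I+(F)$ is a cubic section, and so is $J$ by Lemma~\ref{link}.
\end{proof}

\begin{Proposition}\label{six}
Let $J$ be a Gorenstein ideal of socle degree six such that $J_1=0$ and $J_3$ is base-point-free. Then
\[
\dim J_3-\dim J_2\leq 8.
\]
Moreover, if $J_2=0$ and $\dim J_3=8$, then $J$ is a cubic section.
\end{Proposition}
\begin{proof}
Let $K=(F_1,\ldots,F_4)\subseteq J$ be a complete intersection of cubics.
By Lemma~\ref{colon}, $J=K:q$ for a quadric $q$.
After a linear change of the $F_i$, the ideal $K'=(q,F_1,F_2,F_3)$ is also a complete intersection, and
\[
H_K=(1,4,10,16,19,16,10,4,1),\qquad H_{K'}=(1,4,9,13,13,9,4,1).
\]
If $F_4\in K'$, then $\ell q\in K$ for a nonzero linear form $\ell$, contrary to $J_1=0$.
So $J'=K':F_4$ is Gorenstein of socle degree four, say with $H_{J'}=(1,a,b,a,1)$.
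Since $K'\subseteq J'$, the space $J'_3$ is base-point-free.

Computing the Hilbert function of $L=K+(q)=K'+(F_4)$ in two ways, in degrees five and six, we get
\[
16-H_J(3)=9-b\quad\text{ and }\quad 10-H_J(4)=4-a.
\]
As $H_J(4)=H_J(2)$, this means that $\dim J_3=13-b$ and $\dim J_2=4-a$.
The inequality now follows from Lemma~\ref{four}.
If $J_2=0$ and $\dim J_3=8$, then $(a,b)=(4,5)$ and $J'$ is a cubic section.
By Lemma~\ref{link}, so are $L=K':J'$ and $J=K:L$.
\end{proof}

\subsection{Sums of eight squares of cubics}\label{final}
We can now compute $p(4,6)$.
The lower bound is due to Scheiderer~\cite{scheiderer}; we give a direct proof for completeness.

\begin{Lemma}\label{lower}
We have $p(4,6)\geq 8$.
\end{Lemma}
\begin{proof}
Let $X\subseteq\PP^3$ consist of the four coordinate points and $(1:1:1:1)$, and let $p_1,\ldots,p_5$ be a basis of the real quadrics through $X$.
These quadrics are the combinations of the monomials $m_{ik}=x_ix_k$, $i<k$, whose coefficients add up to zero.
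Every quadratic relation among the $m_{ik}$ has the form $\alpha\, m_{12}m_{34}+\beta\, m_{13}m_{24}+\gamma\, m_{14}m_{23}$.
If it is a quadratic form in the $p_i$, then its contraction with the sum of coefficients vanishes, that is,
\[
\alpha(m_{12}+m_{34})+\beta(m_{13}+m_{24})+\gamma(m_{14}+m_{23})=0.
\]
So the $p_i$ satisfy no quadratic relation.
In any representation of $\sum p_i^2$ as a sum of squares, the summands vanish on $X$. Hence at least five squares are needed.

The plane $\ell=x_1+\cdots+x_4=0$ misses $X$.
Let $c_1,c_2,c_3$ be the cubics of Lemma~\ref{rigid} on this plane.
Since $X$ imposes independent conditions on quadrics, they extend to real cubics $g_1,g_2,g_3$ vanishing on $X$.
Suppose that
\[
g_1^2+g_2^2+g_3^2+\ell^2(p_1^2+\cdots+p_5^2)=\sum_{k=1}^tG_k^2.
\]
By Lemma~\ref{rigid} we may assume that $G_k=g_k+\ell u_k$ for $k\leq 3$ and $G_k=\ell u_k$ for $k>3$, where the $u_k$ are quadrics.
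All the $G_k$ vanish on $X$, and so do the $u_k$.
The terms of first order in $\ell$ give $\sum_{k\leq 3}c_ku_k=0$ on the plane.
A regular sequence of cubics has no syzygies with quadratic coefficients, so $\ell$ divides $u_1,u_2,u_3$.
The quotients are linear forms vanishing on $X$, and thus are zero.
Therefore $\sum_{k>3}u_k^2=\sum p_i^2$, and $t\geq 8$.
\end{proof}

\begin{Theorem}\label{sextics}
We have $p(4,6)=8$.
\end{Theorem}
\begin{proof}
By Lemma~\ref{lower} it is enough to prove that $\Sigma^8=\Sigma$. Suppose not.
The four cubes $x_i^3$ and the four squarefree cubic monomials generate all sextics, so $\Sigma^8$ has a wall $M$.
Shrink $M$ and choose smooth maps $g_1,\ldots,g_8$ as in Section~\ref{curv}.
Let $f\in M$ and $J=J(\lambda_f)$.

\begin{Claim}\label{c1}
The ideal $J$ is a cubic section and $H_J=(1,4,10,12,10,4,1)$.
\end{Claim}
\begin{proof}
Suppose first that $J$ contains a nonzero linear form $\ell$, which we may take real.
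Then $J$ contains a complete intersection generated by $\ell$ and three cubics.
Both ideals have socle degree six, so they are equal, and $\ell S_2$ has codimension three in $J_3$.
An orthogonal transformation does not change $\sum g_i\otimes g_i$, so we may assume that $g_4,\ldots,g_8\in\ell R_2$ at the point $f$.
Since $\ell S_1\subseteq J_2$, two applications of~\eqref{relations} give
\[
\ell xy\otimes\ell zt\equiv\ell zy\otimes\ell xt\equiv\ell zt\otimes\ell xy\quad\text{ for all } x,y,z,t\in S_1.
\]
Hence $g\otimes g+g'\otimes g'\equiv(g+\ii g')\otimes(g-\ii g')$ for all $g,g'\in\ell R_2$.
Applied to $g_7$ and $g_8$, this contradicts Proposition~\ref{hermitian}.

So $J_1=0$.
If $J_2\neq 0$, then Corollary~\ref{bound} and Proposition~\ref{six} give $8\leq 7$.
Thus $J_2=0$. As $\dim J_3\geq 8$ by Proposition~\ref{basic}, the claim follows from Proposition~\ref{six}.
\end{proof}

\begin{Claim}\label{c2}
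In the expression $J=I+(s)$ of $J$ as a cubic section, the ideal $I$ is determined by $J$.
It is generated by the submaximal Pfaffians of a real skew-symmetric $7\times 7$ matrix of linear forms, and $H_I=(1,4,10,13,14,14,\ldots)$.
\end{Claim}
\begin{proof}
Since $s$ is a nonzerodivisor, $S/I$ is Gorenstein with $h$-vector $(1,3,6,3,1)$, which gives $H_I$.
In Theorem~\ref{BE} we thus have $e=7$.
All generators of $I$ have degree $e_i\geq 3$, so all syzygies have degree $7-e_i\geq 4$.
Hence $I$ is generated by seven cubics, and the matrix $A$ is linear.

Because $s$ is a nonzerodivisor and $I_1=0$, the kernel of $S_1\otimes J_3\to S_4$ lies in $S_1\otimes I_3$.
It does not lie in $S_1\otimes W$ for a proper subspace $W$ of $I_3$, since the rows of $A$ are linearly independent over $\CC$.
So $I_3$ is determined by $J$.
In particular $I$ is invariant under conjugation, and we can apply Theorem~\ref{BE} over $\RR$.
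\end{proof}

\begin{Claim}\label{c3}
After shrinking $M$, the ideal $I$ is the ideal of $14$ distinct points for every $f\in M$.
\end{Claim}
\begin{proof}
Let $\mathcal{D}$ be the set of functionals $\mu$ on $R_6$ with $\dim J(\mu)_3=8$.
The forms $g_1,\ldots,g_8$ are a basis of $J_3$, and their $36$ products are linearly independent by Proposition~\ref{basic}.
Thus the linear map that sends $\mu$ to the quadratic form $\mu(u^2)$ on $R_3$ is transversal, at every positive multiple of $\lambda_f$, to the manifold of quadratic forms of corank eight.
Near such a point, $\mathcal{D}$ is therefore a manifold of dimension $84-36=48$.

Consider the semialgebraic map $M\times\RR_{>0}\to\mathcal{D}$ given by $(f,t)\mapsto t\lambda_f$.
Its domain has dimension $84$.
On the fiber over $\mu$, the form $f$ lies in the span of the products of elements of $J(\mu)_3$, and $f$ determines $t$.
So the fibers have dimension at most $36$, and the image contains a nonempty open semialgebraic subset $\mathcal{U}$ of $\mathcal{D}$.

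Let $\mu\in\mathcal{U}$, and write $J(\mu)=I+(s)$ with $s$ real and $I$ given by a real matrix $A$ as in Claim~\ref{c2}.
Let $A'$ be a real skew-symmetric matrix of linear forms close to $A$, and $I'$ its ideal of Pfaffians.
Then $I'+(s)$ has no zeros, so $I'$ has height at least three.
By Theorem~\ref{BE}, $I'+(s)$ is Gorenstein and has the same Hilbert function as $J(\mu)$.
Its part of degree six is a real hyperplane that depends continuously on $A'$.
Hence $I'+(s)=J(\mu')$ for some $\mu'\in\mathcal{U}$ close to $\mu$.

For a general $A'$, the scheme defined by $I'$ is a general linear section of the generic Pfaffian variety, and it is reduced by Bertini's theorem.
So the $\mu\in\mathcal{U}$ for which $I$ has $14$ distinct zeros are dense in $\mathcal{U}$.
They form a semialgebraic set, which therefore contains a nonempty open set.
We replace $M$ by the projection of its preimage.
\end{proof}

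Shrinking $M$ again, we may assume that the set $Z$ of zeros of $I$ lies in a fixed real affine chart, that its points are smooth functions of $f$, and that conjugation permutes them in a constant way.
Since $I_3$ is a hyperplane in $J_3$, after an orthogonal transformation and a further shrinking we may also assume that the smooth maps $g_i$ satisfy $g_1,\ldots,g_7\in I_3$.
Write the form of Theorem~\ref{index} as $Q=Q_1+Q_2$, where
\[
Q_1(w)=\sum_{i=1}^7\lambda_f\big((D_wg_i)^2\big)\quad\text{ and }\quad Q_2(w)=\lambda_f\big((D_wg_8)^2\big).
\]
If $j$ is the index of $\lambda_f(u^2)$ on $R_3$, then $\ind(Q_2)\leq j$.

\begin{Claim}\label{c4}
We have $\ind(Q_1)\leq 3(j+1)$.
\end{Claim}
\begin{proof}
The real functional $\lambda_f$ vanishes on $I_6$.
So $\lambda_f(h)=\sum_{z\in Z}c_zh(z)$ for some numbers with $c_{\overline{z}}=\overline{c_z}$.
Let $k$ be the number of real points $z$ with $c_z<0$, plus the number of conjugate pairs of non-real points with $c_z\neq 0$.
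The functions $\phi:Z\to\CC$ with $\phi(\overline{z})=\overline{\phi(z)}$ form a real space of dimension $14$, on which $\sum c_z\phi(z)^2$ has index $k$.
The restrictions of real cubics form a hyperplane in this space, because $H_I(3)=13$.
Hence $k\leq j+1$.

For $i\leq 7$ the identity $g_i(z)=0$ holds along $M$.
Differentiating it, we get $(D_wg_i)(z)=-\nabla g_i(z)\cdot D_wz$, where the gradient is taken in the affine chart.
Thus
\[
Q_1(w)=\sum_{z\in Z}c_z\sum_{i=1}^7\big(\nabla g_i(z)\cdot D_wz\big)^2.
\]
A real point contributes a quadratic form in $D_wz\in\RR^3$, which is positive semidefinite if $c_z\geq 0$.
A conjugate pair contributes the real part of a complex quadratic form in $D_wz\in\CC^3$, which is zero if $c_z=0$.
Such a form changes sign under multiplication by $\ii$, so its index is at most three.
Therefore $\ind(Q_1)\leq 3k\leq 3(j+1)$.
\end{proof}

Finally, Theorem~\ref{index} and Claim~\ref{c4} give
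\[
8j\leq\ind(Q)\leq\ind(Q_1)+\ind(Q_2)\leq 4j+3.
\]
This is impossible, since $j\geq 1$.
\end{proof}

We end with the affine version of the two theorems.

\begin{Corollary}
Let $k$ be a real closed field, and let $f$ be a polynomial over $k$, either of degree at most four in four variables or of degree at most six in three variables.
If $f$ is a sum of squares of polynomials, then it is a sum of eight squares of polynomials.
In neither case can eight be replaced by seven.
\end{Corollary}
\begin{proof}
For $k=\RR$, homogenize and apply Theorems~\ref{quartics} and~\ref{sextics}.
Over any real closed field, $f$ is a sum of squares if and only if it has a positive semidefinite Gram matrix, of a fixed size.
So both assertions are first order sentences, and Tarski's transfer principle applies.
\end{proof}

Quartics in six variables would require a finer description of the Gorenstein ideals of socle degree four, and we leave $p(6,4)$ open.

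\end{document}
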